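# Tensors of border rank two in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia, Stillman and Sturmfels conjectured that the $3\times3$ minors of flattenings generate the ideal of the secant line variety of a Segre product. Raicu proved this in characteristic $0$. We settle the question over every field: the minors generate the ideal unless the characteristic is $3$ and at least three of the vector spaces have dimension at least $3$, in which case they do not. Adding cubics with eight terms gives generators over every commutative ring. We also show that the variety is always projectively normal and that its Hilbert function is independent of the characteristic. As an application, the minors need not be a Gröbner basis for any monomial order, even in characteristic $0$.

## §1. Introduction

Fix a field $k$, of characteristic $p\ge 0$, and non-zero finite-dimensional vector spaces $V_1,\dots,V_n$ over $k$. The tensors of border rank at most two form the cone over the secant line variety of $\mathbb P(V_1^*)\times\dots\times\mathbb P(V_n^*)$. It was conjectured in [GSS; Conjecture 21] that its ideal is generated by the $3\times 3$ minors of flattenings. For $p=0$, cases with few factors were proved in [LM], [LW] and [AR]. Raicu [R] proved the general case, and also its extension to Segre–Veronese varieties, using semisimple representation theory.

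For $p>0$, the case $n=2$ is classical. Conca, De Negri and Stojanac [CDS] treated $n=3$ with $\dim V_1=2$. To our knowledge, the general case has remained open. Here we decide it for all Segre products.

**Notation.**

$T=V_1\otimes\dots\otimes V_n$ and $P=\mathrm{Sym}(T)$. The indices $1,\dots,n$ are called *colors*.

$S$: the symmetric algebra on two copies of $V_1\oplus\dots\oplus V_n$. The two copies of $u\in V_i$ are written $x_u$ and $y_u$.

$S_{a,b}$: the part of $S$ having, in each color, degree $a$ in $x$ and degree $b$ in $y$.

$\sigma$: the involution of $S$ exchanging $x$ and $y$.

$\pi:P\to S$: the homomorphism with $\pi(t)=t(x)+t(y)$ for $t\in T$, where $(u_1\otimes\dots\otimes u_n)(x)=x_{u_1}\cdots x_{u_n}$.

$I=\ker\pi$ and $R=\pi(P)$: the ideal and the homogeneous coordinate ring of the secant line variety.

Choose an ordered basis of each $V_i$. A set $U$ of colors arranges the resulting basis of $T$ in a matrix, called a *flattening*. Its rows are indexed by the basis of $\bigotimes_{i\in U}V_i$ and its columns by that of $\bigotimes_{i\notin U}V_i$. Let $M\subset I$ be the ideal generated by the $3\times3$ minors of all flattenings.

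**Definition.** Let $(ab)_i$ be the operator on $T^{\otimes3}$ which exchanges the factors $V_i$ in the $a$th and $b$th copies of $T$. A *triangle* is the image in $P_3$ of
$$(1-(12)_i)(1-(23)_j)(1-(13)_l)(t_1\otimes t_2\otimes t_3),$$
where $i,j,l$ are distinct colors and $t_1,t_2,t_3$ are pure tensors. Let $J$ be the ideal generated by the triangles and by the $3\times3$ minors of the flattenings with $|U|=1$.

In §2, we study a filtration of $S$. In §3, we lift parts of it to $P/J$ by means of graphs. The use of colored graphs, the vanishing of odd cycles and the comparison of connected bipartite graphs come from [R], where the graphs describe multiplicity spaces in characteristic $0$. Our graphs carry arbitrary vectors and are manipulated without division. In §4, we prove that $I=J$ (Theorem 10). In §5, we show that $R$ is normal and that its Hilbert function does not depend on $k$. In §6, we prove that $I=M$ if and only if $p\ne3$ or at most two of the $V_i$ have dimension at least $3$ (Theorem 13), and we answer a question in [HPSS] on Gröbner bases.

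## §2. Standard words

For $u,v$ of the same color, the *bracket* $[uv]$ is $x_uy_v-x_vy_u$. For vectors of one color we have

(1) $\quad[zu][vw]+[zv][wu]+[zw][uv]=0$,

(2) $\quad[uv]x_w+[vw]x_u+[wu]x_v=0$, and the same with $y$ in place of $x$,

(3) $\quad x_uy_v-x_vy_u=[uv]$.

A *word of type $(a,b)$* is a formal commutative product of symbols $[uv]$, $x_u$, $y_u$ having, in each color, degree $a$ in $x$ and degree $b$ in $y$. Its *order* is the total number of brackets. Let $D^m_{a,b}\subset S_{a,b}$ be the span of the words of order at least $m$. Up to reindexing, this is the filtration by heights of weights studied in [G].

A word in basis vectors is *standard* if its part in each color has the form
$$[u_1v_1]\cdots[u_rv_r]\,x_{w_1}\cdots x_{w_s}\,y_{w_{s+1}}\cdots y_{w_{s+t}}$$
with $u_j<v_j$, $\;v_1\le\dots\le v_r$ and $u_1\le\dots\le u_r\le w_1\le\dots\le w_{s+t}$.

**Theorem 1** [DEP; BV, Chapter 4]. The standard words of type $(a,b)$ form a basis of $S_{a,b}$. Every word can be rewritten as a combination of standard words by using multilinearity, $[uu]=0$ and (1)–(3), with no step lowering the order.

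In each color this is the straightening law for a Grassmannian of planes. One regards $x_u$ and $y_u$ as the brackets of $u$ with two extra basis vectors, whose own bracket is $1$. The quotient $D^m_{a,b}/D^{m+1}_{a,b}$ is the direct sum of the tensor products of the Schur modules of shapes $(a+b-r_i,r_i)$, where $r_i\le\min(a,b)$ and $\sum r_i=m$.

**Lemma 2.** (a) Let $\theta$ be a vector-valued function on the words of type $(a,b)$ and order at least $m$. Suppose that $\theta$ is multilinear, vanishes on words containing some $[uu]$, and respects (1)–(3) among these words. Then $\theta$ defines a linear map on $D^m_{a,b}$.

(b) Let $z$ be a new set of variables like $x$. An element $f\in S_{a,b}$ lies in $D^m_{a,b}$ if and only if $\varepsilon^m$ divides $f(x,x+\varepsilon z)$.

**Proof.** Statement (a) follows at once from Theorem 1. In (b), a standard word of order $m$ becomes $\varepsilon^m$ times a standard word in $x$ and $z$, plus higher powers of $\varepsilon$. Distinct standard words of type $(a,b)$ give distinct standard words in $x$ and $z$, so no cancellation occurs. □

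By (3), $\sigma$ acts on $D^m_{b,b}/D^{m+1}_{b,b}$ as $(-1)^m$. The next lemma replaces division by $2$.

**Lemma 3.** Let $m\ge1$ and let $f\in D^m_{b,b}$ satisfy $\sigma f=(-1)^mf$. Then $f=g+(-1)^m\sigma g$ for some $g\in D^{m-1}_{b,b}$.

**Proof.** If $p\ne2$, take $g=f/2$. Suppose that $p=2$. Then $\delta=1+\sigma$ has square $0$ and makes $G=\bigoplus_m D^m_{b,b}/D^{m+1}_{b,b}$ into a complex. Since the filtration is finite, it is enough to show that $G$ is exact in positive degrees.

By (3), we need not distinguish $x_u$ from $y_u$ in a word representing an element of $G$, and we write $z_u$ for both. Telescoping gives the following rule for $\delta$. Pair off the factors $z$ of each color in any way; then replace one pair $z_uz_v$ by $[uv]$, and sum over the pairs. Thus $G$ is the tensor product of the complexes for the single colors, and we may assume that $n=1$.

Now $G$ is a direct sum of subcomplexes in which each basis vector occurs a prescribed number of times. We treat these, for all $b\ge0$ at once, by induction on the number of basis vectors that occur. If none occurs, there is nothing to prove. Otherwise let $e$ be the largest, and suppose that it occurs $c$ times.

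Let $W$ be a standard product in the smaller basis vectors, with $j$ factors $z$; necessarily $j\equiv c \pmod 2$. For $0\le s\le\min(c,j)$, define $W_s$ by replacing the $s$ smallest factors $z_u$ by $[ue]$ and multiplying by $z_e^{c-s}$. The $W_s$ are exactly the standard words of our subcomplex. Filter it by the number of brackets not containing $e$. Neither straightening nor $\delta$ lowers this number.

To compute $\delta W_s$, pair the factors $z_e$ with each other. If one is left over, pair it with the smallest remaining $z_u$. In the associated graded complex this gives
$$\delta W_s=(c-s)W_{s+1},$$
where the right side is $0$ if $c-s$ is even. If $c$ is odd, then $\min(c,j)$ is odd, and the maps $W_0\mapsto W_1$, $W_2\mapsto W_3,\dots$ show that the complex is exact. If $c$ is even, the $W_0$ span a subcomplex to which the induction hypothesis applies. The quotient by it is exact, because of the maps $W_1\mapsto W_2$, $W_3\mapsto W_4,\dots$. □

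## §3. Connected diagrams

A *diagram* $\Gamma$ has $d$ vertices, each with one *slot* of every color. Some disjoint pairs of slots of equal color are joined by directed edges. An edge of color $i$ is labeled by an ordered pair of vectors in $V_i$. Each remaining, or *free*, slot of color $i$ is labeled by one vector in $V_i$.

To *expand* an edge from $s$ to $t$ with label $(u,v)$ is to replace it by $(u,v)_{st}=u_sv_t-v_su_t$, where the subscripts indicate the slots in which the vectors are placed. When all edges are expanded, each vertex carries a pure tensor. Multiplying these tensors gives the *value* $\langle\Gamma\rangle\in P_d$.

We write $\equiv$ for congruence modulo $J$. Alternating three vectors over three slots of one color gives a combination of multiples of minors with $|U|=1$. Hence, inside any diagram,

(4) $\quad (u,v)_{12}w_3+(u,v)_{23}w_1+(u,v)_{31}w_2=(u,v)_{12}w_3+(v,w)_{12}u_3+(w,u)_{12}v_3\equiv0.$

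The element $\pi\langle\Gamma\rangle$ is a sum over all ways of assigning $x$ or $y$ to each vertex. A term vanishes if the two ends of some edge receive the same letter. In particular $\pi$ kills the triangles, so $J\subset I$.

**Lemma 4.** If $\Gamma$ contains a cycle of odd length, then $\langle\Gamma\rangle\equiv0$.

**Proof.** We use induction on the length $m$ of the cycle, after expanding all other edges. If $m=3$, the value is a multiple of a triangle.

Let $m\ge5$. Adjacent edges have different colors, so at least three colors occur. Hence some color $i$ occurs $r$ times with $1\le r\le m/3<(m-1)/2$. Number the vertices around the cycle so that the edge $12$ has color $i$. The $(m-3)/2$ vertices $4,6,\dots,m-1$ are pairwise non-adjacent. So the other $r-1$ edges of color $i$ miss one of them, say $2l$.

Apply (4) to the slots of color $i$ at $1$, $2$ and $2l$. The two new diagrams contain cycles of lengths $2l-1$ and $m-2l+2$, respectively. Both lengths are odd and less than $m$. □

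A diagram *of type $(a,b)$* has $a$ *left* and $b$ *right* vertices, with every edge directed from left to right. Its *word* has a factor $[uv]$ for each edge labeled $(u,v)$. It has a factor $x_u$, respectively $y_u$, for each free left, respectively right, slot labeled $u$. To *switch* two slots of the same color on the same side is to exchange whatever is attached to them.

**Lemma 5.** Let $\Gamma$ be a diagram of type $(a,b)$.

(a) Switching two slots does not change $\langle\Gamma\rangle$ modulo $J$, provided their vertices are joined by a path which uses neither slot.

(b) Relation (1) holds modulo $J$ for the labels of two edges of the same color. Exchanging these two labels does not change $\langle\Gamma\rangle$ modulo $J$.

**Proof.** In (a), expand the edges at the two slots, if there are any. The difference of the two values becomes a combination of diagrams in which these slots are joined by an edge. This edge and the given path form an odd cycle, so Lemma 4 applies.

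In (b), write $\{zu,vw\}$ for the value when the labels are $(z,u)$ and $(v,w)$. Expanding one of the two edges and using (4), we obtain
$$\{zu,vw\}+\{zv,wu\}+\{zw,uv\}\equiv0,\qquad \{vw,uz\}+\{wz,uv\}+\{zv,uw\}\equiv0.$$
The first relation is (1). The sum of the two is $\{zu,vw\}\equiv\{vw,zu\}$. □

**Lemma 6.** Let $a+b\ge1$. Every word of type $(a,b)$ and order at least $a+b-1$ is the word of a connected diagram.

**Proof.** Among the diagrams with this word, choose one with the fewest components. If it is disconnected, the number of edges forces a cycle, possibly of length $2$. Choose an edge on this cycle, of color $i$, and a vertex $v$ in another component. Switch the slot of color $i$ at $v$ with the end of the chosen edge on the same side. This merges the two components, a contradiction. □

**Theorem 7.** Let $a,b\ge1$ and $|a-b|\le1$. Connected diagrams of type $(a,b)$ with the same word have the same value modulo $J$.

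**Proof.** We use induction on $d=a+b$. For $d=2$, the word determines the diagram. Let $d\ge3$ and, by symmetry, $a\ge b$. Fix a word, of order $r$, and regard its factors as distinguishable.

The *star* of a vertex is the set of $n$ factors attached to its slots. Call a vertex *removable* if deleting it leaves a connected diagram and, in addition, it is a left vertex or $a=b$. A removable left vertex always exists, since a spanning tree without a left leaf would have at least $2a\ge d$ edges.

Expand the edges at a removable vertex. Each term is a pure tensor times the value of a connected diagram on the other vertices. By induction, *the value modulo $J$ depends only on the side and the star of this vertex.*

Consider a set $\Sigma$ consisting of one bracket or one factor $x$ of each color, and let $c(\Sigma)$ be its number of brackets. Put $K=r-d+2$. Then $\Sigma$ is the star of a removable left vertex in some connected diagram if and only if $1\le c(\Sigma)\le K$. Necessity is clear. For sufficiency, apply Lemma 6 to the other $d-1$ vertices, treating the right ends of the brackets in $\Sigma$ as free slots. We call such $\Sigma$ *admissible*. We must show that all admissible stars give the same value.

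First suppose that two admissible stars differ in only one color. If both have a bracket in that color, use Lemma 5(b). If both have an $x$, use Lemma 5(a). If one has a bracket and the other an $x$, realize the former at a removable vertex. This vertex has a second edge, because the latter star is admissible. So Lemma 5(a) applies again. In each case the vertex stays removable.

We may therefore replace the brackets in a star by available factors $x$, as long as one bracket remains. If some colors have no factor $x$, every admissible star reduces to one with brackets in exactly those colors, and we are done. Otherwise every admissible star reduces to one with a single bracket. Its value $B_i$ depends only on the color $i$ of that bracket. If $K\ge2$, a star with two brackets shows that $B_i=B_j$. There remains the case $r=d-1$, in which we compare $B_i$ and $B_j$ for $i\ne j$.

*Case $a=b$.* Here $r\ge3$, and each color has a factor $x$ and a factor $y$. Choose brackets $\beta_i$ and $\beta_j$ of colors $i$ and $j$, and a third bracket $\beta$. Fix a right star whose only bracket is $\beta$. By Lemma 6 in type $(b-1,b-1)$, there is a connected diagram having a right leaf with this star and a left leaf attached by $\beta_i$. The same holds for $\beta_j$. Since the right leaves have the same star, $B_i=B_j$.

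*Case $a=b+1$.* Call a color *full* if it has $b$ brackets. A full color has one factor $x$, and every other color has at least two. Suppose that all full colors belong to $\{i,j\}$. Then there are disjoint left stars with single brackets of colors $i$ and $j$. By Lemma 6 in type $(b-1,b)$, they occur at two leaves of one connected diagram, so $B_i=B_j$. This connects all the $B_i$ if at most one color is full. If two colors are full, no other color has a bracket, since $r=2b$, and again we are done. □

**Corollary 8.** For $a,b\ge1$ with $|a-b|\le1$, there is a linear map $\theta:D^{a+b-1}_{a,b}\to P/J$ sending the word of a connected diagram to its value. It satisfies
$$\pi\theta(f)=f+\sigma f,\qquad\theta(\sigma f)=\theta(f).$$

**Proof.** Lemma 6 and Theorem 7 define $\theta$ on words. It is multilinear and kills words containing $[uu]$. It respects (1) by Lemma 5(b), (2) by (4), and (3) by the definition of an edge. Now apply Lemma 2(a). The first formula holds because a connected bipartite graph has just two proper assignments of $x$ and $y$. The second is obtained by interchanging left and right. □

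## §4. Generation by cubics

For $b\ge1$, put $E_b=D^{2b-1}_{b,b}$ and $O_b=D^{2b}_{b+1,b}$. The map $\theta$ is defined on both spaces. Note that $1-\sigma$ maps $D^{2b-2}_{b,b}$ into $E_b$ and that $1+\sigma$ maps $E_b$ into $D^{2b}_{b,b}$.

**Lemma 9.** The following hold for all $b\ge1$.

(a) $\theta(g-\sigma g)=0$ for $g\in D^{2b-2}_{b,b}$.

(b) $\theta(f)\,t=\theta\big((f+\sigma f)\,t(x)\big)$ for $f\in E_b$ and $t\in T$.

(c) $\theta(f)\theta(h)=\theta\big((f+\sigma f)h\big)$ for $f\in E_b$ and $h\in E_c$, $c\ge1$.

**Proof.** We first show that, for fixed $b$, (a) implies (b). Let $f=[uv]f'$ be a word. Let $t=t_w$ be a pure tensor whose factor in the color of $[uv]$ is $w$, and define $t_u$ and $t_v$ by changing that factor. Put $f''=f'-\sigma f'$. This is a combination of products with at least $2b-1$ brackets; when $f'$ has exactly $2b-2$ brackets, this follows from (3).

For $g=f'x_vy_w$ we have $g-\sigma g=f'[vw]+f''x_wy_v$. Apply (a) to this $g$ and to $f'x_uy_w$. We obtain
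$$\theta(f'[vw])\,t_u+\theta(f'[wu])\,t_v=\theta(f''x_wy_u)\,t_v-\theta(f''x_wy_v)\,t_u.$$
By (4), the left side is $-\theta(f)t$. The right side is a combination of connected diagrams of type $(b+1,b)$, in which a new left vertex is joined to the slot of the displayed factor $y$. Hence $\theta(f)t=\theta(h)$ for some $h\in O_b$. Applying $\pi$ gives $h=(f+\sigma f)t(x)$.

Next, (b) implies (c). Write $f+\sigma f=\sum c_\nu m_\nu$, where the $m_\nu$ are words of order at least $2b$. For a pure tensor $t$, choose a connected diagram $\Gamma_\nu$ with word $m_\nu t(x)$, the placement of the factors being independent of $t$. Let $h$ be the word of a connected diagram $\Gamma$. Expand the edges at a left vertex of $\Gamma$, apply (b) to that vertex, and recombine. The vertex is replaced by $\sum c_\nu\Gamma_\nu$, and its slots become the slots holding $t(x)$. The resulting diagrams are connected and have words $m_\nu h$. This proves (c).

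Finally, we prove (a) by induction on $b$. On $E_1$, the map $\theta$ is the restriction of the multiplication $S_{1,1}=T\otimes T\to P_2$, so (a) holds for $b=1$.

Let $b\ge2$. By Corollary 8, we may assume that $g$ is a word of order exactly $2b-2$. At most one color has $b$ brackets. Choose a bracket, of that color if there is one, together with one $x$ and one $y$ of every other color. Let $h\in E_1$ be their product. Then $g=fh$ with $f\in E_{b-1}$, and
$$g-\sigma g=(h+\sigma h)f-(f+\sigma f)\,\sigma h.$$
By (c) for $1$ and for $b-1$, we have $\theta(g-\sigma g)=\theta(h)\theta(f)-\theta(f)\theta(\sigma h)=0$. □

**Theorem 10.** Over every field, $I=J$.

**Proof.** For $b\ge1$, let $F_b$ be the ideal of $P/J$ generated by $\theta(E_b)$ and $\theta(O_b)$. Let $f\in(P/J)_d$ satisfy $\pi(f)=0$.

The vanishing of the component of $\pi(f)$ in $S_{d,0}$ says that $f$ lies in the ideal of the Segre variety. That ideal is generated by the binomials which exchange one factor between two pure tensors. These are diagrams with one edge, so $f\in F_1$.

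Suppose that $f\in F_b$. If $d<2b$, then $f=0$. If $d=2b$, then $f=\theta(h)$ with $h\in E_b$ and $h+\sigma h=0$, so $f=0$ by Lemmas 3 and 9(a). It remains to show that $f\in F_{b+1}$ when $d>2b$.

Put $j=d-2b-1$. A word $m$ of type $(d-b,b)$ and order at least $2b$ has at least $j+1$ factors $x$ of each color. So we may write $m=h\,t_1(x)\cdots t_j(x)$, where $h$ is a word in $O_b$ and the $t_l$ are pure tensors. Define
$$\psi(m)=\theta(h)\,t_1\cdots t_j \pmod{F_{b+1}}.$$
Since $h$ has a factor $x$ of each color, any two such factorizations are connected by exchanges of a factor $x$ between $h$ and some $t_l(x)$. An exchange alters $\theta(h)t_l$ by the value of a connected diagram in which $t_l$ has become a right vertex. This value lies in $\theta(E_{b+1})$, so $\psi$ is well defined.

Each term of (1)–(3) involves at most one factor $x$, so these identities can be applied within $h$. By Lemma 2(a), $\psi$ is a linear map on $D^{2b}_{d-b,b}$.

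By Lemma 9(b), $f$ is a combination of elements $\theta(h)t_1\cdots t_j$. The component of $\pi(\theta(h)t_1\cdots t_j)$ in $S_{d-b,b}$ is $h\,t_1(x)\cdots t_j(x)$. Hence $\psi$ sends the component of $\pi(f)$ in $S_{d-b,b}$ to the class of $f$. That component is $0$, so $f\in F_{b+1}$. □

## §5. Normality

For $d\ge1$, let $L_{d,b}=D^{2b}_{d-b,b}$ if $0\le2b<d$. If $2b=d$, let $L_{d,b}$ be the space of $\sigma$-invariants in $D^{2b}_{b,b}$. Given a non-zero $\sigma$-invariant element $f=\sum f_j$ with $f_j\in S_{d-j,j}$, its *leading component* is the non-zero $f_b$ with $b$ least. Necessarily $2b\le d$.

**Theorem 11.** The ring $R$ is normal. The leading components of the elements of $R_d$ are exactly the non-zero elements of the spaces $L_{d,b}$.

**Proof.** Every non-zero element of $L_{d,b}$ is the leading component of an element of $R_d$. This is clear for $b=0$. For $0<2b<d$, use the elements $\theta(h)t_1\cdots t_j$ above. For $2b=d$, use Lemma 3 and the formula $\pi\theta(g)=g+\sigma g$.

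The ring $\bigoplus S_{a,b}$ is normal, being a ring of torus invariants in $S$. So it contains the normalization of $R$, which is graded and fixed by $\sigma$. Let $f$ be an element of degree $d$ in the normalization, with leading component $f_b$. It is enough to prove that $f_b\in L_{d,b}$, for then we can subtract elements of $R$ until nothing remains.

Let $C=k[x,z,\varepsilon,r,s]$, and put $\alpha=s-r/\varepsilon$ and $\beta=r/\varepsilon$. Define a homomorphism to $C[1/\varepsilon]$ by sending $g\in S_{a,j}$ to $\alpha^a\beta^jg(x,x+\varepsilon z)$. It sends $\pi(t)$ to
$$s\,t(x)+r\,\frac{t(x+\varepsilon z)-t(x)}{\varepsilon}\in C.$$
Since $C$ is normal, the image of $f$ lies in $C$. This image is $(\alpha\beta)^bH$, where
$$H=\sum_{j=b}^{d-b}\alpha^{d-j-b}\beta^{j-b}f_j(x,x+\varepsilon z).$$
Now $\alpha\beta=r(\varepsilon s-r)/\varepsilon^2$, so $H\in\varepsilon^{2b}C$. Setting $r=0$ and $s=1$, we find that $\varepsilon^{2b}$ divides $f_b(x,x+\varepsilon z)$. By Lemma 2(b) and the $\sigma$-invariance of $f$, we have $f_b\in L_{d,b}$. □

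**Corollary 12.** (a) The Hilbert function of $R$ does not depend on $k$.

(b) If $p\neq2$, then $R$ has a good filtration for $\prod \mathrm{GL}(V_i)$.

(c) The equality $\ker\pi=J$ holds for free modules $V_i$ of finite rank over any commutative ring.

**Proof.** By Theorem 11, $R_d$ has an equivariant filtration with quotients $L_{d,b}$. The dimensions of the $D^m_{a,b}$ are independent of $k$ by Theorem 1. Let $Z^m=\{f\in D^m_{b,b}:\sigma f=(-1)^mf\}$. Lemma 3 gives
$$\dim Z^m+\dim Z^{m+1}=\dim D^m_{b,b}.$$
Descending induction on $m$ shows that $\dim Z^m$ is independent of $k$. This proves (a).

If $p\ne2$, each $L_{d,b}$ is a direct summand of $D^{2b}_{d-b,b}$, which has a good filtration. This proves (b).

Over $\mathbb Z$, each $(P/J)_d$ is free, by (a) and Theorem 10. The map it receives from $\pi$ is injective modulo every prime, so it is a split injection into $\bigoplus_b S_{d-b,b}$. This proves (c). □

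**Note.** Over $\mathbb C$, it was shown in [MOZ] that the projective variety is covered by normal toric charts. Theorem 11 includes the vertex of the cone.

## §6. Minors of flattenings

**Theorem 13.** The ideals $I$ and $M$ are equal if and only if $p\ne3$ or at most two of the $V_i$ have dimension at least $3$.

By Theorem 10, this is a question in degree $3$. Put $N_i=\dim V_i$, $A_i=\binom{N_i+2}{3}$ and $B_i=(N_i^3-N_i)/3$. Counting the standard words in $L_{3,0}$ and $L_{3,1}$ gives

(5) $\quad\displaystyle\dim R_3=\sum_{|Z|\ne1}\ \prod_{i\in Z}B_i\prod_{i\notin Z}A_i,$

where $Z$ runs over sets of colors. Thus $I=M$ if and only if the dimension of $Q=P_3/M_3$ is at most (5).

Let $c$ be a $3$-cycle and $\tau$ a transposition in $\mathfrak S_3$. For $g\in\mathfrak S_3$, let $g_U$ act on $\bigotimes_iV_i^{\otimes3}$ by $g$ in the colors belonging to $U$. Write $g_*$ when $U$ consists of all colors. Then $Q$ is the quotient of $\bigotimes_i V_i^{\otimes3}$ by the images of $c_*-1$, of $\tau_*-1$ and of all the operators
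$$a_U=(1+c_U+c_U^2)(1-\tau_U).$$
We prove Theorem 13 in parts A and B.

### A. Characteristic different from 3

We may assume that $k$ contains a primitive cube root of unity $\zeta$. For $e\in\mathbb Z/3$, let $W_i^e$ be the $\zeta^e$-eigenspace of $c$ in $V_i^{\otimes3}$. The spaces $W_i^{1}$ and $W_i^{-1}$ have dimension $B_i$ and are exchanged by $\tau$. The space $W^0_i/(1-\tau)W_i^0=\mathrm{Sym}^3V_i$ has dimension $A_i$.

Now $Q$ is spanned by the images of the spaces $W^{\mathbf e}=\bigotimes W_i^{e_i}$ with $\sum e_i=0$. If $\sum_{i\in U}e_i=0$, then $a_U$ acts on $W^{\mathbf e}$ as $3(1-\tau_U)$.

Two such sequences $\mathbf e$ with the same support $Z$ differ by a change of sign on a set $U$, and necessarily $\sum_{i\in U}e_i=0$. So the corresponding spaces have the same image in $Q$. Taking $U=\{i\}$ for each $i\notin Z$, we see that this image has dimension at most $\prod_{i\in Z}B_i\prod_{i\notin Z}A_i$. Since $|Z|=1$ cannot occur, $\dim Q$ is at most (5).

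### B. Characteristic 3

Let $W^+$ and $W^-$ be the $\mathfrak S_3$-modules induced from the trivial and sign characters of $\langle\tau\rangle$. The module $V_i^{\otimes3}$ is a sum of $N_i$ trivial modules, $N_i(N_i-1)+\binom{N_i}{3}$ copies of $W^+$ and $\binom{N_i}{3}$ copies of $W^-$. Thus $A_i$ counts the summands other than $W^-$, and $B_i$ counts the non-trivial summands.

**Suppose that at most two of the $N_i$ are at least $3$.** The space $Q$ is a direct sum of spaces $Q'$, one for each choice of a summand in every color. Colors with a trivial summand may be omitted. Call the others *plus* or *minus*; at most two are minus. By (5), it suffices to bound $\dim Q'$ by the number of sets $Z$ of remaining colors which contain all minus colors and have $|Z|\ne1$.

Put $\xi=c^{-1}-c$, so that $\xi\equiv c-1$ modulo $(c-1)^2$. Then $W^+$ has a basis $e_0,e_1,e_2$ and $W^-$ has a basis $e_1,e_2,e_3$, where $\tau e_j=(-1)^je_j$ and $\xi$ sends each basis vector to the next and the last to $0$.

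Write $e_w=\bigotimes e_{w_i}$ and $\xi_U=\sum_{i\in U}\xi_i$. Give $Q'$ the decreasing filtration defined by $\sum w_i$. In the associated graded space we have:

(i) $e_w=0$ if $\sum w_i$ is odd;

(ii) $\xi_*e_w=0$;

(iii) $\xi_U^2e_w=0$ if $\sum_{i\in U}w_i$ is odd.

We apply (iii) three times, always with $w_i=1$.

First, $U=\{i\}$ gives $\xi_i^2e_w=0$. So every basis tensor with an entry $3$ vanishes.

Second, $U=\{i,j\}$ with $w_j=0$ gives $\xi_j^2e_w=\xi_i\xi_je_w$. So an entry $1$ and an entry $2$ may be exchanged whenever one of their colors is plus.

Third, $U=\{i,j,l\}$ with $w_j=w_l=0$ now gives $\xi_j\xi_le_w=0$. Since at most two colors are minus, every basis tensor with at least four entries $1$ vanishes.

Next suppose that $w\ne0$ has all its entries in $\{0,2\}$. Lower one entry $2$ to $1$ and apply (ii). This expresses $e_w$ through tensors with exactly two entries $1$.

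By (i), the graded space is therefore spanned by the tensors with entries at most $2$ and exactly two entries $1$, together with $e_{(0,\dots,0)}$ if no color is minus. Tensors of the first kind with the same support $Z$ are equal. Indeed, either $|Z|=2$, or $Z$ contains a plus color $j$ and the transpositions $(ij)$ generate all permutations of $Z$. Every support contains all minus colors, so the required bound holds.

**Suppose now that $N_1,N_2,N_3\ge3$.** Index three basis vectors in each of these colors by $\mathbb F_3$, and fix one basis vector in every other color. This gives variables $t_{a,b,c}$. Define a linear form $\varphi$ on $P_3$ by
$$\varphi\Big(\prod_{v\in\mathbb F_3}t_{g_1(v),g_2(v),g_3(v)}\Big)=\mathrm{sgn}(g_1g_2g_3)\,\big(g_1^{-1}(0)-g_2^{-1}(0)\big)$$
for permutations $g_1,g_2,g_3$ of $\mathbb F_3$, and by $\varphi=0$ on all other monomials. This is well defined, since reordering the factors by $v\mapsto\epsilon v+v_0$ multiplies both the sign and the difference by $\epsilon=\pm1$.

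A minor involving these monomials is, up to sign, an alternating sum over one of $g_1,g_2,g_3$. As $g$ runs over the six permutations, $g^{-1}(0)$ takes each value twice. Hence $\varphi(M_3)=0$.

On the other hand, the eight signed terms of the triangle
$$\sum_{a,b,c\in\{1,2\}}(-1)^{a+b+c}\;t_{a,0,c}\;t_{3-a,b,0}\;t_{0,3-b,3-c}$$
all have the same non-zero image under $\varphi$. So this cubic lies in $I$ but not in $M$. This completes the proof of Theorem 13. □

### C. Gröbner bases

The exception in characteristic $3$ has a consequence over every field.

**Corollary 14.** Suppose that at least three of the $V_i$ have dimension at least $3$. Then there is no field and no monomial order for which the $3\times3$ minors of flattenings form a Gröbner basis of $I$.

**Proof.** Otherwise there would be $\dim I_3$ minors with distinct leading monomials. The coefficients of a minor are $\pm1$, so the same minors would be linearly independent over $\mathbb F_3$. By Corollary 12(a), they would span $I_3$ over $\mathbb F_3$. This contradicts part B. □

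**Note.** For $n=3$, our variety is the tree tensor network variety of the star with three leaves and all ranks equal to $2$. It is asked in [HPSS; §6] whether the minors which generate the ideal of a tree tensor network variety form a Gröbner basis for some monomial order. Corollary 14 shows that in general they do not. It does not address the conjecture made there for tensor trains.
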